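# The Banach-valued Lions derivative by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stannat and Vogler proved that a Banach-valued function on the Wasserstein space of a Hilbert space has an operator-valued Lions derivative, provided the derivative of its lift is continuous in the 2-variation norm. We give a short proof of their full theorem, under weaker hypotheses. The main step is the weak law of large numbers for coin tosses. The proof uses no theory of vector measures, no Radon–Nikodym theorem and no duality.

## 1. The theorem

Let $(\Omega,\mathcal F,\mathbb P)$ be an atomless probability space, $H$ a separable real Banach space (for instance a separable Hilbert space), and $U$ any Banach space. The space $L(H,U)$ carries the operator norm. All $L^2$ spaces are Bochner spaces. We write $X\sim\mu$ if $X$ has law $\mu$, and $X\sim X'$ for equality in law.

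Let $\mathcal P_2(H)$ be the set of Borel probability measures on $H$ with finite second moment. The *lift* of $f:\mathcal P_2(H)\to U$ is
$$F:L^2(\Omega;H)\to U,\qquad F(X)=f(\operatorname{Law}X).$$

The *2-variation* of a bounded operator $L:L^2(\Omega;H)\to U$ is
$$\|L\|_\Lambda=\sup\sum_i\|L(1_{A_i}x_i)\|\in[0,\infty].$$
The supremum runs over simple functions $Y=\sum_i1_{A_i}x_i$ with disjoint $A_i$ and $\|Y\|_2\le1$. The 2-variation is homogeneous, satisfies the triangle inequality, and dominates the operator norm.

The *vector measure* of $L$ is $m_L:\mathcal F\to L(H,U)$, given by $m_L(A)u=L(1_Au)$. It is countably additive because $\|m_L(A)\|\le\|L\|\,\mathbb P(A)^{1/2}$. The integral $\int Y\,dm_L$ is defined as $\sum_i m_L(A_i)x_i$ for simple $Y$, and by $L^2$-continuity in general. Thus, by definition,
$$\int Y\,dm_L=LY.\tag{1}$$
We need this notation only to state the result in its original form.

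**Theorem.** Let $\mu\in\mathcal P_2(H)$, and assume the following.

* **(H1)** At every $X\in L^2(\Omega;H)$, the limit $DF(X)Y=\lim_{t\to0}\big(F(X+tY)-F(X)\big)/t$ exists for all $Y\in L^2(\Omega;H)$ and is a bounded linear function of $Y$.
* **(H2)** For some $X_0\sim\mu$, we have $\|DF(X)-DF(X_0)\|_\Lambda\to0$ as $X\to X_0$ in $L^2(\Omega;H)$.

Then there is a unique $g\in L^2(\mu;L(H,U))$ with the following properties for every $X\sim\mu$.

**(a)** For all $Y\in L^2(\Omega;H)$, we have $g(X)Y\in L^1(\Omega;U)$ and
$$DF(X)Y=\int Y\,dm_{DF(X)}=\int\mathbb E[Y|X]\,dm_{DF(X)}=\mathbb E[g(X)Y].$$

**(b)** We have $g(X)\in L^2(\Omega;L(H,U))$ and $\mathbb E\big[\|g(X)\|^2\big]^{1/2}=\|DF(X)\|_\Lambda$.

**(c)** The measure $m_\mu=m_{DF(X)}\circ X^{-1}$ does not depend on the choice of $X$, and $g=dm_\mu/d\mu$. That is, $m_\mu(B)u=\int_Bg(x)u\,\mu(dx)$ for all Borel $B\subset H$ and all $u\in H$.

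The class $g$ is the Lions derivative $\partial_\mu f(\mu)$.

The main theorem of Stannat and Vogler [SV, Theorem 1.4] has the same conclusions. It assumes that $\Omega$ is Polish, $H$ is Hilbert, and $F$ is Fréchet differentiable with $DF$ everywhere finite and continuous in $\|\cdot\|_\Lambda$. These assumptions imply (H1), and they imply (H2) for every $\mu$. So the theorem above contains theirs.

## 2. Previous work and what is new

**Real-valued functions.** For $H=\mathbb R^d$ and $U=\mathbb R$ the result is due to Lions; see [Ca, §6] and [CD, Proposition 5.25]. The shortest proof I know is that of Wu and Zhang [WZ]. They show that the gradient at a discrete $X$ is constant on each level set of $X$, and then approximate. Cosso et al. [CGKPR] treat Hilbert-valued paths in the same way. Gangbo and Tudorascu [GT] removed the continuity assumption on $\mathbb R^d$, and Alfonsi and Jourdain [AJ] gave a probabilistic proof of this; see also [Be].

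These proofs start from the gradient supplied by the Riesz representation theorem. For general $U$, the existence of a representing random variable is part of what must be proved.

**Banach-valued functions.** The only earlier proof I know is the one in [SV]. It has three parts.

1. It develops Dinculeanu's theory of vector measures of finite $q$-variation [Di], which yields the norm identity (§§2.2–2.3).
2. It proves a disintegration formula for discrete $X$. For this it scalarizes with $U'$, applies the Radon–Nikodym theorem, applies the constancy lemma of [WZ] to the scalar densities, and returns to $U$ by Hahn–Banach (§3.1).
3. It approximates a general $X$ by discrete variables, and extracts an almost surely convergent subsequence to write the limit as a function of $X$ (§3.2).

For general $X$, the identity
$$DF(X)Y=DF(X)\,\mathbb E[Y|X]$$
is obtained there last, as a consequence of the existence of $g$.

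**What is new.** We prove this identity first, for all $X$ at once, by averaging coin tosses (Lemma 1). The argument works directly in $U$ and needs neither a density nor continuity of $DF$.

This removes part 2: for finitely valued $X$, the identity already is the required representation. Part 1 is replaced by Cauchy–Schwarz and one test function (Lemma 2). In part 3 we take the limit in $L^2(\mu;L(H,U))$, so no factorization step is left.

The weaker hypotheses cost nothing extra. They are Gâteaux differentiability, continuity at one point, a Banach state space, and an arbitrary atomless $\Omega$.

**Borrowed ideas.** Approximation by discrete variables comes from [WZ] and [SV]. The invariance (2) below is well known; see for example [FHL, Proposition 4.2]. Lemma 2 is classical in substance [Di, §13]. Averaging equidistributed copies is a familiar device for law-invariant functionals, and Lemma 1 is a conditional form of their "collapse to the mean" (see [CGLL]). No result from these sources is assumed below.

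## 3. Proof

We use two groups of textbook facts.

* Every Borel probability measure on a Polish space is the law of a random variable on $\Omega$. This fact already underlies the use of lifts.
* Bochner $L^2$ spaces are complete, and simple functions are dense in them. The map $Y\mapsto\mathbb E[Y|X]$ is a linear contraction, and $\mathbb E[Y|X]$ is a Borel function of $X$.

The law of $X+tY$ is determined by the law of $(X,Y)$. Hence, by (H1),
$$(X,Y)\sim(X',Y')\quad\Longrightarrow\quad DF(X)Y=DF(X')Y'.\tag{2}$$

The first lemma says that, to first order, moving a fraction $\theta$ of the mass at a point by $u$ is the same as moving all of it by $\theta u$.

**Lemma 1.** Under (H1), $DF(X)Y=DF(X)\,\mathbb E[Y|X]$ for all $X,Y\in L^2(\Omega;H)$.

*Proof.* Both sides are bounded and linear in $Y$, so we may take $Y=1_Au$. Write $\mathbb P(A|X)=\theta(X)$ with $\theta:H\to[0,1]$ Borel. Choose independent random variables $X',V_1,V_2,\dots$ on $\Omega$, with $X'\sim X$ and each $V_i$ uniform on $[0,1]$. Put
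$$\varepsilon_i=1_{\{V_i\le\theta(X')\}},\qquad \bar\varepsilon_n=\frac{\varepsilon_1+\dots+\varepsilon_n}{n}.$$
Given $X'$, the $\varepsilon_i$ are independent coin tosses with success probability $\theta(X')$. Therefore
$$(X',\varepsilon_i)\sim(X,1_A)\quad\text{for each }i,\qquad \mathbb E\,|\bar\varepsilon_n-\theta(X')|^2\le\frac1{4n}.$$
By (2), $DF(X)(1_Au)=DF(X')(\varepsilon_iu)$ for each $i$. Average over $i\le n$, let $n\to\infty$, and use (2) again:
$$DF(X)(1_Au)=DF(X')(\bar\varepsilon_nu)\longrightarrow DF(X')\big(\theta(X')u\big)=DF(X)\big(\theta(X)u\big).\qquad\square$$

For $G\in L^2(\Omega;L(H,U))$ and $Y\in L^2(\Omega;H)$, the product $GY$ lies in $L^1(\Omega;U)$ by Cauchy–Schwarz. Put $T_GY=\mathbb E[GY]$.

**Lemma 2.** $\|T_G\|_\Lambda=\|G\|_2$.

*Proof.* For $Y=\sum_i1_{A_i}x_i$ with disjoint $A_i$,
$$\sum_i\|T_G(1_{A_i}x_i)\|\le\mathbb E\big[\|G\|\,\|Y\|\big]\le\|G\|_2\|Y\|_2.$$
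So $\|T_G\|_\Lambda\le\|G\|_2$, and in particular $\|T_G\|_\Lambda$ is continuous in $G$.

By density and scaling, it suffices to prove the reverse inequality for simple $G=\sum_i1_{A_i}S_i$, with disjoint $A_i$ and $\|G\|_2=1$. Take $x_i=\|S_i\|e_i$, where $e_i\in H$ and $\|e_i\|\le1$. Then $\|Y\|_2\le1$, so
$$\|T_G\|_\Lambda\ge\sup_{(e_i)}\sum_i\mathbb P(A_i)\,\|S_i\|\,\|S_ie_i\|=\sum_i\mathbb P(A_i)\|S_i\|^2=1.\qquad\square$$

**Proof of the theorem.**

*Construction of $g$.* Choose finitely valued Borel maps $\varphi_n:H\to H$ converging to the identity in $L^2(\mu;H)$. Then $X_n=\varphi_n(X_0)$ converges to $X_0$ in $L^2(\Omega;H)$.

Fix $n$. Let $B_j$ be the level sets of $\varphi_n$ of positive $\mu$-measure, and put
$$A_j=\{X_0\in B_j\},\qquad S_ju=\frac{DF(X_n)(1_{A_j}u)}{\mathbb P(A_j)},\qquad g_n=\sum_j1_{B_j}S_j.$$
Each $S_j$ belongs to $L(H,U)$. Since $\mathbb E[Y|X_n]=\sum_j1_{A_j}\mathbb E[1_{A_j}Y]/\mathbb P(A_j)$, Lemma 1 reads
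$$DF(X_n)Y=\sum_jS_j\,\mathbb E[1_{A_j}Y]=T_{g_n(X_0)}Y.$$

By Lemma 2 and (H2),
$$\|g_n-g_k\|_{L^2(\mu)}=\|DF(X_n)-DF(X_k)\|_\Lambda\to0\qquad(n,k\to\infty).$$
So $g_n$ converges to some $g$ in $L^2(\mu;L(H,U))$. Letting $n\to\infty$ in $DF(X_n)=T_{g_n(X_0)}$ gives
$$DF(X_0)=T_{g(X_0)}.\tag{3}$$

*The same $g$ works for every $X\sim\mu$.* Given $Y$, write $\mathbb E[Y|X]=b(X)$ with $b\in L^2(\mu;H)$. By Lemma 1, (2) and (3), in that order,
$$DF(X)Y=DF(X)\,b(X)=DF(X_0)\,b(X_0)=\int g(x)b(x)\,\mu(dx)=\mathbb E[g(X)Y].\tag{4}$$
The last equality is the tower property. For $g=1_BS$ it follows from the definition of $b$, and it extends to all $g$ by linearity and density.

*Conclusion.* Statement (a) consists of (1), Lemma 1 and (4). Statement (b) is Lemma 2 applied to $DF(X)=T_{g(X)}$. Statement (c) is (4) with $Y=1_B(X)u$. Finally, if $\tilde g$ also satisfies (a), then Lemma 2 gives
$$\|g-\tilde g\|_{L^2(\mu)}=\|T_{g(X)}-T_{\tilde g(X)}\|_\Lambda=0.\qquad\blacksquare$$

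## 4. Remarks

These remarks are not needed for the proof.

**The derivative does not depend on $\Omega$.** By (c),
$$\int_Bg(x)u\,\mu(dx)=\frac{d}{dt}\Big|_{t=0}f\big(\mu\circ(\mathrm{id}+t1_Bu)^{-1}\big).$$
These integrals determine $g$, and the right side involves only $f$, $\mu$, $B$ and $u$.

**In the scalar Hilbert case, Lemma 1 is the whole proof.** Let $H$ be Hilbert and $U=\mathbb R$. The Riesz theorem represents the functional $b\mapsto DF(X_0)\,b(X_0)$ on $L^2(\mu;H)$ by some $g$. The chain (4) then gives Lions' representation under (H1) alone, without discretization.

**In general, (H2) cannot be dropped.** Let $H=U=\ell^2$ and $f(\mu)=\int h\,d\mu$, where $h(x)=(2^{-k}\sin(2^kx_k))_{k\ge1}$. By dominated convergence, (H1) holds with
$$DF(X)Y=\mathbb E[\Delta(X)Y],\qquad\Delta(x)=\operatorname{diag}\big(\cos(2^kx_k)\big).$$
Moreover $\|DF(X)\|_\Lambda\le1$ for all $X$.

Take $X=(\pi2^{-k}\beta_k)_k$, where the $\beta_k$ are independent fair $\{0,1\}$-valued coins. Suppose $g$ satisfied (a). Testing with $Y=1_Ae_k$, where $(e_k)$ is the standard basis, would give $g(X)=\operatorname{diag}((-1)^{\beta_k})$ almost surely. Distinct values of this random operator are at distance $2$, and each has probability $0$. So it is not essentially separably valued, and hence not Bochner measurable. This is a contradiction.

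## References

[AJ] A. Alfonsi and B. Jourdain, *Squared quadratic Wasserstein distance: optimal couplings and Lions differentiability*, ESAIM Probab. Stat. 24 (2020), 703–717.

[Be] C. Bertucci, *Analysis on spaces of measures*, arXiv:2607.19939.

[Ca] P. Cardaliaguet, *Notes on Mean Field Games (from P.-L. Lions' lectures at Collège de France)*, 2013.

[CD] R. Carmona and F. Delarue, *Probabilistic Theory of Mean Field Games with Applications I*, Springer, 2018.

[CGKPR] A. Cosso, F. Gozzi, I. Kharroubi, H. Pham and M. Rosestolato, *Optimal control of path-dependent McKean–Vlasov SDEs in infinite dimension*, Ann. Appl. Probab. 33 (2023), 2863–2918.

[CGLL] S. Chen, N. Gao, D. H. Leung and L. Li, *Do law-invariant linear functionals collapse to the mean?*, arXiv:2107.11239.

[Di] N. Dinculeanu, *Vector Measures*, VEB Deutscher Verlag der Wissenschaften, 1966.

[FHL] P. K. Friz, A. Hocquet and K. Lê, *McKean–Vlasov equations with rough common noise*, arXiv:2507.13149.

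[GT] W. Gangbo and A. Tudorascu, *On differentiability in the Wasserstein space and well-posedness for Hamilton–Jacobi equations*, J. Math. Pures Appl. 125 (2019), 119–174.

[SV] W. Stannat and A. Vogler, *The Lions derivative in infinite dimensions – application to higher order expansion of mean-field SPDEs*, arXiv:2407.14884.

[WZ] C. Wu and J. Zhang, *An elementary proof for the structure of Wasserstein derivatives*, arXiv:1705.08046.
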